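\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ndim}{{\bar{n}}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\blank}{{\mkern 2mu\cdot\mkern 2mu}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\len}{length}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Moser's characterisation of $\infty$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moser has characterised the critical points of the $L^\infty$-norm of the derivative, for maps between compact Riemannian manifolds, by the existence of a certain vector-valued $1$-current. His proof passes through $p$-harmonic maps. We obtain the current directly from a first order expansion and the Hahn--Banach theorem. The converse implication and the stationarity of the current are then two special cases of one inequality.

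The argument works for every orthogonally invariant norm. In particular, it answers the question that Moser left open for the operator norm.
\end{abstract}

\section{Introduction}

Throughout the paper, $M$ and $N$ are closed Riemannian manifolds, and $N$ is $n$-dimensional and isometrically embedded in $\R^\ndim$. The energy of a Lipschitz map $u \colon M \to N$ is
\[
E_\infty(u) = \esssup_M \sqrt{F(du)},
\]
where $2F$ is the square of an orthogonally invariant norm. The main examples are the Hilbert--Schmidt norm $|\blank|_2$ and the operator norm $|\blank|_\infty$; the dual of the latter is the trace norm $|\blank|_1$. Moser \cite{Moser} introduced the following notion of a critical point.

\begin{definition} \label{def:harmonic}
We call $u \in C^{0,1}(M; N)$ \emph{$\infty$-harmonic} if
\[
\liminf_{v \to u} \frac{E_\infty(v) - E_\infty(u)}{\sup_M \dist_N(u, v)} \ge 0,
\]
where $v \in C^{0,1}(M; N) \setminus \{u\}$ tends to $u$ uniformly.
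\end{definition}

He showed that this property can be detected by an $\R^n$-valued $1$-current of finite mass, that is, by a functional
\[
T(\sigma) = \sum_{i=1}^n \int_M \sigma_i(\vec{T}_i) \, d\|T\|
\]
on $n$-tuples of continuous $1$-forms. Here $\|T\|$ is a Radon measure and $\vec{T} = (\vec{T}_1, \dotsc, \vec{T}_n)$ consists of measurable vector fields with $|\vec{T}|_2 = 1$. As in \cite{Moser}, we suppose that $N$ has a smooth orthonormal frame $(\bar\eta_1, \dotsc, \bar\eta_n)$, and we put $\eta_i = \bar\eta_i \circ u$. If $u$ is of class $C^1$, then the \emph{$u$-boundary} of $T$ is $\partial^u T(\theta) = T(d\theta - \omega\theta)$, where $\theta \in C^\infty(M; \R^n)$ and $\omega_{ij} = d\eta_i \cdot \eta_j$.

For such maps, and for the two norms above, the results read as follows. A colon denotes the Hilbert--Schmidt inner product.

\begin{theorem} \label{thm:C1}
Let $(p, q) = (2, 2)$ or $(\infty, 1)$, and let $F = \frac12 |\blank|_p^2$. Let $u \in C^1(M; N)$ and $e_\infty \ge E_\infty(u) > 0$. Then $u$ is $\infty$-harmonic with $E_\infty(u) = e_\infty$ if and only if some $\R^n$-valued $1$-current $T \neq 0$ of finite mass satisfies $\partial^u T = 0$ and
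\begin{equation} \label{eq:C1-pointwise}
\sum_{i=1}^n du(\vec{T}_i) \cdot \eta_i = \sqrt2 e_\infty |\vec{T}|_q \quad \text{$\|T\|$-almost everywhere.}
\end{equation}
For every such $T$ and every smooth vector field $\xi$ on $M$,
\begin{equation} \label{eq:C1-stationary}
\int_M \Bigl(\sum_{i=1}^n \vec{T}_i \otimes \vec{T}_i\Bigr)^{q/2} : \nabla \xi \, d\|T\| = 0.
\end{equation}
\end{theorem}

For $p = 2$, equation \eqref{eq:C1-pointwise} is equivalent to $\grad u = \sqrt2 e_\infty \sum_i \vec{T}_i \otimes \eta_i$ by the Cauchy--Schwarz inequality, and we recover \cite[Theorems 4 and 5]{Moser}. For $p = \infty$, the existence of $T$ is \cite[Theorem 6]{Moser}, while the converse and the stationarity are left there as an open question.

Our purpose is to give a short proof of the full versions of these statements \cite[Theorems 12, 14, and 15]{Moser}, which concern Lipschitz maps and general norms. We move $u$ along a straight line in $\R^\ndim$, project back to $N$, and expand to first order. The resulting inequality says that a certain point has distance at least $\sqrt2 E_\infty(u)$ from a linear subspace of a seminormed space. The functional that separates the two gives the current. No auxiliary variational problem has to be solved, and no result of \cite{Moser} is used.

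After a discussion of earlier work in Section \ref{sct:literature}, we fix the notation in Section \ref{sct:tools} and state the general theorems in Section \ref{sct:results}. The core of the proof is in Sections \ref{sct:construction} and \ref{sct:deformations}. The last three sections translate its conclusion into the various forms found in \cite{Moser}.

\section{The literature on supremal functionals and currents} \label{sct:literature}

The construction in \cite{Moser} develops ideas of Evans and Yu \cite{Evans-Yu} and of Katzourakis and Moser \cite{Katzourakis-Moser}. It begins with minimisers of penalised $p$-energies, for regularised norms if necessary. It uses their $C^1$-regularity and the equations for their outer and inner variations. To pass to the limit $p \to \infty$ in these equations, it establishes strong convergence of measure-function pairs in the sense of Hutchinson \cite{Hutchinson}. We need none of these steps.

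The conceptual model for the second half of our argument is \cite[Section 2]{Katzourakis-Moser}. For Euclidean domains and targets and the Hilbert--Schmidt norm, it is shown there that $\partial T(u)$ is at most the mass of $T$ times $\esssup |du|_2$. Moreover, equality forces mollified derivatives of $u$ to converge in $L^2(\|T\|)$ and makes $T$ mass minimising. Sections \ref{sct:deformations} and \ref{sct:convergence} adapt these observations to curved targets and other norms.

Producing currents by duality is an old idea; see Federer \cite{Federer}. Bungert and Korolev \cite{Bungert-Korolev} used convex analysis in place of $L^p$-approximation to describe the subdifferential of the Lipschitz constant, for scalar functions on a Euclidean domain, through measures whose divergence is a measure. One-sided derivatives of supremal functionals are studied by Katzourakis \cite{Katzourakis}. The present problem is not convex, because of the target $N$. The step that makes duality available is Lemma \ref{lem:linearisation}, which is in the spirit of exact penalisation in nonsmooth optimisation \cite[Section 2.4]{Clarke}.

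Finally, one of Moser's theorems involves a representation of currents by curves. He takes it from the theorem of Smirnov \cite{Smirnov}, in the form given by Rodr\'iguez-Arenas and Wengenroth \cite{RW}. Only a weak version is required, and we include a proof. It is a variant of L.~C.~Young's duality argument for the superposition principle, as presented by Bernard \cite[Section 5]{Bernard}.

\section{Tools and notation} \label{sct:tools}

We begin with the norms. Let $f$ be a symmetric gauge function on $\R^\ndim$, i.e., a norm invariant under permutations and sign changes of the coordinates. For $A \in \Lin(T_xM; \R^\ndim)$, let $s(A) \in \R^\ndim$ list the eigenvalues of $(AA^*)^{1/2}$ in decreasing order. For such $A$ and for $B \in \Lin(\R^\ndim; T_xM) = T_xM \otimes \R^\ndim$, set
\[
|A|_f = f(s(A)), \qquad |B|_f^* = \max_{|A|_f \le 1} \tr(AB).
\]
By von Neumann's classical results \cite[Section 7.4]{Horn-Johnson}, these are orthogonally invariant norms, and
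\begin{equation} \label{eq:von-Neumann}
\tr(AB) \le s(A) \cdot s(B^*), \qquad |B|_f^* = \max_{f(y) \le 1} y \cdot s(B^*).
\end{equation}
Every linear contraction of $\R^\ndim$ is a convex combination of orthogonal maps, so
\begin{equation} \label{eq:ideal}
|QA|_f \le |Q|_\infty |A|_f \quad \text{for } Q \in \Lin(\R^\ndim; \R^\ndim).
\end{equation}
We take $F(A) = \frac12 |A|_f^2$, whose Legendre transform is $F^*(B) = \frac12 (|B|_f^*)^2$. For an $\R^\ndim$-valued $1$-form $\psi$, we write $\|\psi\|_f = \esssup_M |\psi|_f$. Thus $\|du\|_f = \sqrt2 E_\infty(u)$.

We call $f$ \emph{strictly convex} if its unit sphere contains no line segment. The gauge functions called \emph{regular} in \cite{Moser} are those for which $\frac12 f^2$ is strongly convex and $C^{1,1}$; they are strictly convex.

Next we recall how Lipschitz maps are smoothed. For $w \in C^{0,1}(M; \R^\ndim)$, there are smooth maps $w_\epsilon$ with $w_\epsilon \to w$ uniformly and
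\begin{equation} \label{eq:smoothing}
\limsup_{\epsilon \searrow 0} \|dw_\epsilon - \psi\|_f \le \|dw - \psi\|_f
\end{equation}
for every continuous $\psi$. Indeed, take a finite partition of unity $(\chi_a)$ subordinate to charts, mollify $w$ in each chart to get $w_{a,\epsilon}$, and put $w_\epsilon = \sum_a \chi_a w_{a,\epsilon}$. Then
\[
dw_\epsilon - \psi = \sum_a \chi_a (dw_{a,\epsilon} - \psi) + \sum_a (w_{a,\epsilon} - w) \, d\chi_a.
\]
The second sum tends to $0$ uniformly. The first is estimated by Jensen's inequality and the uniform continuity of $\psi$ and of the metric. The same applies to scalar functions.

We say that a family $u_\epsilon \in C^1(M; \R^\ndim)$ is an \emph{admissible approximation} of $u$ if $u_\epsilon \to u$ uniformly and $\limsup_{\epsilon \searrow 0} \|du_\epsilon\|_f \le \|du\|_f$. Every \emph{regular mollifier} $\mathcal{R}_\epsilon$ in the sense of \cite{Moser} gives an admissible approximation $\mathcal{R}_\epsilon u$, by its definition.

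Now fix a smooth, compactly supported map $\pi \colon \R^\ndim \to \R^\ndim$ that agrees near $N$ with the nearest point projection onto $N$. Let $K$ be a Lipschitz constant for $d\pi$ with respect to $|\blank|_\infty$. For $y \in N$, the map $d\pi(y)$ is the orthogonal projection onto $T_yN$. Given $u \in C^{0,1}(M; N)$, we write
\[
P = d\pi(u), \qquad \phi^\perp = \phi - P\phi \quad \text{for } \phi \colon M \to \R^\ndim.
\]
If $v$ also takes values in $N$, then Taylor's formula gives
\begin{equation} \label{eq:chord}
|(v - u)^\perp| = |\pi(v) - \pi(u) - d\pi(u)(v - u)| \le \frac{K}{2} |v - u|^2.
\end{equation}

The remaining notions come from \cite{Moser}. From now on, a \emph{current} is an $\R^n$-valued $1$-current of finite mass on $M$. For a current $T$, we put $\vec{T}^\dagger = \sum_i \vec{T}_i \otimes \eta_i$ and
\[
T^\dagger(\psi) = T(\eta_1 \cdot \psi, \dotsc, \eta_n \cdot \psi) = \int_M \tr(\psi \vec{T}^\dagger) \, d\|T\|
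\]
for continuous $\R^\ndim$-valued $1$-forms $\psi$. The mass associated with $F$ is
\[
\M_F(T) = \sup_{\|\psi\|_f \le 1} T^\dagger(\psi) = \int_M |\vec{T}^\dagger|_f^* \, d\|T\|.
\]
(For the second equality, approximate a measurable, pointwise almost optimal $\psi$ in $L^1(\|T\|)$ by continuous forms, and retract these radially to the unit ball.) A smooth diffeomorphism $\Phi$ of $M$ pushes $T$ forward to the current $\Phi_\# T(\sigma) = T((\sigma \circ \Phi) \, d\Phi)$. The frames $(\eta_i(x))$ and $(\eta_i(\Phi(x)))$ differ by an orthogonal map of $\R^\ndim$, and therefore
\begin{equation} \label{eq:push-forward}
\M_F(\Phi_\# T) = \int_M |d\Phi \, \vec{T}^\dagger|_f^* \, d\|T\|.
\end{equation}

\begin{definition}
Set $\partial T^\dagger(\phi) = T^\dagger(d\phi)$. The equation $\partial^u T = 0$ holds \emph{weakly} if, for some $C \ge 0$ and all $\phi \in C^\infty(M; \R^\ndim)$,
\begin{equation} \label{eq:weak-boundary}
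|\partial T^\dagger(\phi)| \le C \|\phi^\perp\|_{C^0}.
\end{equation}
\end{definition}

In this case, $\partial T^\dagger$ has a unique continuous extension to $C^0(M; \R^\ndim)$. The extension still satisfies \eqref{eq:weak-boundary}, and it equals $T^\dagger(d\phi)$ for $\phi$ of class $C^1$. In particular, the number $\partial T^\dagger(u)$ is defined.

\section{Main results} \label{sct:results}

For the rest of the paper, we fix $u \in C^{0,1}(M; N)$ and a number $e_\infty$ with
\[
e_\infty \ge E_\infty(u) > 0, \qquad \text{and we set} \quad \ell = \sqrt2 e_\infty.
\]

\begin{definition}
A current $T \neq 0$ is \emph{calibrated} if $\partial^u T = 0$ weakly and
\begin{equation} \label{eq:calibrated}
\partial T^\dagger(u) \ge \ell \, \M_F(T).
\end{equation}
\end{definition}

Everything will follow from the next statement, in which $\nabla \xi$ is the endomorphism $X \mapsto \nabla_X \xi$ of $TM$.

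\begin{theorem} \label{thm:main}
Let $f$ be any symmetric gauge function.
\begin{enumerate}
\item \label{itm:existence} If $u$ is $\infty$-harmonic and $E_\infty(u) = e_\infty$, then there is a calibrated current.
\item \label{itm:converse} If $T$ is a calibrated current, then $u$ is $\infty$-harmonic, $E_\infty(u) = e_\infty$, and \eqref{eq:calibrated} is an equality. Moreover, for every smooth vector field $\xi$ on $M$, the function
\begin{equation} \label{eq:k}
k(t) = \int_M \bigl|\vec{T}^\dagger + t (\nabla \xi) \vec{T}^\dagger\bigr|_f^* \, d\|T\|
\end{equation}
has a minimum at $t = 0$.
\end{enumerate}
\end{theorem}

For regular $f$ and $u_\epsilon = \mathcal{R}_\epsilon u$, the following consequence gives \cite[Theorems 12 and 14]{Moser}.

\begin{theorem} \label{thm:strictly-convex}
Let $f$ be strictly convex. If $u$ is $\infty$-harmonic and $E_\infty(u) = e_\infty$, then there is a current $T \neq 0$ such that $\partial^u T = 0$ weakly,
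\begin{equation} \label{eq:represents-du}
\lim_{\epsilon \searrow 0} \int_M \biggl|\grad u_\epsilon - e_\infty \frac{\nabla F^*(\vec{T}^\dagger)}{\sqrt{F^*(\vec{T}^\dagger)}}\biggr|_2^2 \, d\|T\| = 0
\end{equation}
for every admissible approximation of $u$, and
\begin{equation} \label{eq:stationary}
\sum_{i=1}^n \int_M \frac{\nabla F^*(\vec{T}^\dagger) : \nabla_{\vec{T}_i} \xi \otimes \eta_i}{\sqrt{2F^*(\vec{T}^\dagger)}} \, d\|T\| = 0
\end{equation}
for every smooth vector field $\xi$ on $M$.

Conversely, let $T \neq 0$ be a current with $\partial^u T = 0$ weakly that satisfies \eqref{eq:represents-du} for one admissible approximation. Then $u$ is $\infty$-harmonic, $E_\infty(u) = e_\infty$, and \eqref{eq:stationary} holds.
\end{theorem}

Let $\Gamma$ be the set of $1$-Lipschitz curves $[0, 1] \to M$. It is compact in the uniform metric. The `only if' part of our last result is \cite[Theorem 15]{Moser}.

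\begin{theorem} \label{thm:curves}
Let $f$ be any symmetric gauge function, and let $e_\infty = E_\infty(u)$. Then $u$ is $\infty$-harmonic if and only if there are a current $T \neq 0$ and Radon measures $\nu_1, \dotsc, \nu_\ndim$ on $\Gamma$ such that $\partial^u T = 0$ weakly, $\M_F(T) \le \sqrt2 e_\infty$,
\begin{equation} \label{eq:curves}
T^\dagger(\psi) = \sum_{j=1}^\ndim \int_\Gamma \int_\gamma \psi_j \, d\nu_j(\gamma)
\end{equation}
for all smooth $\R^\ndim$-valued $1$-forms $\psi$, and
\begin{equation} \label{eq:end-points}
\sum_{j=1}^\ndim \int_\Gamma \bigl(u_j(\gamma(1)) - u_j(\gamma(0))\bigr) \, d\nu_j(\gamma) = 2e_\infty^2.
\end{equation}
\end{theorem}

\section{Construction of the current} \label{sct:construction}

In this section, $u$ is $\infty$-harmonic and $\ell = \|du\|_f$. We first turn Definition \ref{def:harmonic} into a convex inequality for maps that need not take values in $N$.

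\begin{lemma} \label{lem:linearisation}
Every $w \in C^1(M; \R^\ndim)$ satisfies
\[
\|P \, dw\|_f + K\ell \, \|(w - u)^\perp\|_{C^0} \ge \ell.
\]
\end{lemma}

\begin{proof}
Put $\phi = w - u$. For small $t > 0$, let $v_t = \pi(u + t\phi) \in C^{0,1}(M; N)$ and $Q_t = d\pi(u + t\phi)$. Then, uniformly on $M$,
\[
v_t = u + tP\phi + O(t^2), \qquad Q_t = P + O(t).
\]
Comparing $Q_t$ with the orthogonal projection $d\pi(v_t)$, we find that
\[
|Q_t|_\infty \le 1 + K|u + t\phi - v_t| \le 1 + Kt \|\phi^\perp\|_{C^0} + O(t^2).
\]
As $P^2 = P$, we also have $Q_t = Q_t P + O(t)$. Hence, almost everywhere,
\[
dv_t = Q_t\bigl((1 - t) \, du + t \, dw\bigr) = Q_t\bigl((1 - t) \, du + tP \, dw\bigr) + O(t^2).
\]
By \eqref{eq:ideal} and the triangle inequality,
\[
\|dv_t\|_f \le \ell + t\bigl(\|P \, dw\|_f + K\ell \, \|\phi^\perp\|_{C^0} - \ell\bigr) + O(t^2).
\]
On the other hand, $\sup_M \dist_N(u, v_t) = O(t)$, so Definition \ref{def:harmonic} gives $\|dv_t\|_f \ge \ell - o(t)$. The coefficient of $t$ is therefore non-negative.
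\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{itm:existence}]
Consider the space of pairs $(\psi, \phi)$, where $\psi$ is a continuous $\R^\ndim$-valued $1$-form and $\phi \in C^0(M; \R^\ndim)$, with the seminorm
\[
\rho(\psi, \phi) = \|P\psi\|_f + K\ell \, \|\phi^\perp\|_{C^0}.
\]
By Lemma \ref{lem:linearisation}, the point $(0, u)$ has distance at least $\ell$ from the subspace of all $(dw, w)$ with $w \in C^1(M; \R^\ndim)$. The Hahn--Banach theorem gives a linear functional $\Lambda$ with
\[
|\Lambda| \le \rho, \qquad \Lambda(dw, w) = 0 \text{ for all such } w, \qquad \Lambda(0, u) = -\ell.
\]
Define $T(\sigma) = \Lambda(\sum_i \sigma_i \eta_i, 0)$. This functional is bounded in the uniform norm, so it is a current by the Riesz representation theorem. Since $\rho(\psi - P\psi, 0) = 0$, we have
\[
T^\dagger(\psi) = \Lambda(P\psi, 0) = \Lambda(\psi, 0).
\]
It follows that $\M_F(T) \le 1$ and $\partial T^\dagger(\phi) = -\Lambda(0, \phi)$ for smooth $\phi$. Thus \eqref{eq:weak-boundary} holds with $C = K\ell$. By continuity, $\partial T^\dagger(u) = -\Lambda(0, u) = \ell$. Hence $T \neq 0$ and \eqref{eq:calibrated} holds.
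\end{proof}

\section{Deformations of the map and of the current} \label{sct:deformations}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{itm:converse}]
Let $\Phi$ be a smooth diffeomorphism of $M$. For $v \in C^1(M; \R^\ndim)$, the chain rule and \eqref{eq:push-forward} give
\[
\partial T^\dagger(v \circ \Phi) = \int_M \tr\bigl((dv \circ \Phi) \, d\Phi \, \vec{T}^\dagger\bigr) \, d\|T\| \le \|dv\|_f \, \M_F(\Phi_\# T).
\]
By \eqref{eq:smoothing}, the inequality between the outer terms extends to Lipschitz maps $v$. If $v$ takes values in $N$, then we can estimate $\partial T^\dagger(v \circ \Phi - u)$ by \eqref{eq:weak-boundary} and \eqref{eq:chord}. So for all $v \in C^{0,1}(M; N)$,
\begin{equation} \label{eq:key}
\|dv\|_f \, \M_F(\Phi_\# T) \ge \partial T^\dagger(u) - \frac{CK}{2} \|v \circ \Phi - u\|_{C^0}^2.
\end{equation}

First let $\Phi$ be the identity. For $v = u$, we obtain
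\[
\|du\|_f \, \M_F(T) \ge \partial T^\dagger(u) \ge \ell \, \M_F(T) > 0.
\]
As $\|du\|_f \le \ell$, this shows that $E_\infty(u) = e_\infty$ and that \eqref{eq:calibrated} is an equality. For general $v$, it then follows that
\begin{equation} \label{eq:quadratic}
\|dv\|_f \ge \|du\|_f - \frac{CK}{2\M_F(T)} \|v - u\|_{C^0}^2.
\end{equation}
Because $|v - u| \le \dist_N(u, v)$, the map $u$ is $\infty$-harmonic.

Next let $v = u$, and let $\Phi = \Phi_t$ be the flow of $\xi$. Since $u$ is Lipschitz, \eqref{eq:key} becomes
\[
\M_F((\Phi_t)_\# T) \ge \M_F(T) - O(t^2).
\]
Identify $T_{\Phi_t(x)} M$ with $T_xM$ by parallel transport along the flow line. This preserves the norms, and $d\Phi_t = I + t\nabla\xi + O(t^2)$ uniformly on $M$, because the connection is torsion-free. By \eqref{eq:push-forward}, we therefore have $k(t) \ge k(0) - O(t^2)$ as $t \to 0$. A convex function with this property has a minimum at $0$.
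\end{proof}

For the current of Section \ref{sct:construction}, we have $C = K\ell$, and equality in \eqref{eq:calibrated} means that $\M_F(T) = 1$. Thus \eqref{eq:quadratic} reads
\[
E_\infty(v) \ge E_\infty(u) \Bigl(1 - \frac{K^2}{2} \|v - u\|_{C^0}^2\Bigr).
\]
This is \cite[Proposition 2]{Moser}, with a constant that depends only on $N \subseteq \R^\ndim$.

\section{Proof of Theorem \ref{thm:strictly-convex}} \label{sct:convergence}

Strict convexity enters only through the following standard fact about matrices.

\begin{lemma} \label{lem:unique}
Let $f$ be strictly convex and $B \neq 0$. Then exactly one $A = J(B)$ satisfies $|A|_f \le 1$ and $\tr(AB) = |B|_f^*$. The norm $|\blank|_f^*$ is differentiable at $B$, with gradient
\[
J(B)^* = \frac{\nabla F^*(B)}{\sqrt{2F^*(B)}}.
\]
\end{lemma}

\begin{proof}
Such maps $A$ form a non-empty convex set. For each of them, \eqref{eq:von-Neumann} shows that $s(A)$ maximises $y \cdot s(B^*)$ subject to $f(y) \le 1$. This determines $s(A)$, and hence $|A|_2$. A convex subset of a Euclidean sphere has at most one point, so $A$ is unique. The adjoints of these maps are precisely the subgradients of $|\blank|_f^*$ at $B$, and a convex function is differentiable wherever its subgradient is unique \cite[Theorem 25.1]{Rockafellar}. The formula follows from $|\blank|_f^* = \sqrt{2F^*}$.
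\end{proof}

Let $T \neq 0$ be a current with $\partial^u T = 0$ weakly, and let $(u_\epsilon)$ be an admissible approximation. In view of Theorem \ref{thm:main}, it suffices to show that \eqref{eq:represents-du} holds exactly when $T$ is calibrated, and that calibrated currents satisfy \eqref{eq:stationary}. Write $B = \vec{T}^\dagger$, so that $|B|_2 = 1$. By Lemma \ref{lem:unique}, condition \eqref{eq:represents-du} says that $du_\epsilon \to \ell J(B)$ in $L^2(\|T\|)$.

If this convergence holds, then $T$ is calibrated, because
\[
\partial T^\dagger(u) = \lim_{\epsilon \searrow 0} \int_M \tr(du_\epsilon B) \, d\|T\| = \ell \int_M |B|_f^* \, d\|T\| = \ell \, \M_F(T).
\]

Now let $T$ be calibrated. The numbers $\ell_\epsilon = \max\{\ell, \|du_\epsilon\|_f\}$ tend to $\ell$. The functions $h_\epsilon = \ell_\epsilon |B|_f^* - \tr(du_\epsilon B)$ are non-negative, and as \eqref{eq:calibrated} is an equality,
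\[
\int_M h_\epsilon \, d\|T\| = \ell_\epsilon \M_F(T) - \partial T^\dagger(u_\epsilon) \to 0.
\]
So every sequence $\epsilon_j \searrow 0$ has a subsequence along which $h_{\epsilon_j}(x) \to 0$ for $\|T\|$-almost all $x$. At such a point, any cluster point $A$ of the bounded subsequence $du_{\epsilon_j}(x)$ satisfies $|A|_f \le \ell$ and $\tr(AB(x)) = \ell |B(x)|_f^*$. Hence $A = \ell J(B(x))$. Dominated convergence now gives \eqref{eq:represents-du}.

Finally, the integrand in \eqref{eq:k} is Lipschitz in $t$, uniformly on $M$, and is differentiable at $t = 0$ by Lemma \ref{lem:unique}. We may thus differentiate under the integral:
\[
0 = k'(0) = \int_M J(B)^* : (\nabla\xi) B \, d\|T\|.
\]
This is \eqref{eq:stationary}, since $(\nabla\xi)B = \sum_i \nabla_{\vec{T}_i} \xi \otimes \eta_i$. \qed

\section{Representation by curves} \label{sct:curves}

The next lemma is the weak form of Smirnov's theorem mentioned in Section \ref{sct:literature}.

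\begin{lemma} \label{lem:curves}
Let $S$ be a linear functional on the continuous real $1$-forms on $M$. Suppose that $|S(\sigma)| \le C\|\sigma\|_{C^0}$ for all $\sigma$ and $|S(dh)| \le C\|h\|_{C^0}$ for all $h \in C^\infty(M)$. Then there is a finite, non-negative Radon measure $\nu$ on $\Gamma$ with $S(\sigma) = \int_\Gamma \int_\gamma \sigma \, d\nu(\gamma)$ for all $\sigma$.
\end{lemma}

\begin{proof}
The function $\hat\sigma(\gamma) = \int_\gamma \sigma$ is continuous on $\Gamma$: if we embed $M$ in a Euclidean space, then uniform convergence in $\Gamma$ implies weak $L^2$-convergence of the velocities. Fix $\sigma$, let $a = \max_\Gamma |\hat\sigma|$, and define
\[
h(x) = \sup_\gamma \Bigl(\int_\gamma \sigma - a \len(\gamma)\Bigr),
\]
where $\gamma$ runs over all piecewise geodesic curves ending at $x$, including the constant one. Such a curve can be cut into at most $\len(\gamma) + 1$ pieces that belong to $\Gamma$ after reparametrisation. Hence $0 \le h \le a$.

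Appending a geodesic segment $\beta$ from $x$ to $y$, or its reverse, we see that
\[
\Bigl|h(y) - h(x) - \int_\beta \sigma\Bigr| \le a \len(\beta).
\]
So $h$ is Lipschitz and $|dh - \sigma| \le a$ almost everywhere. With $h_\epsilon$ as in \eqref{eq:smoothing},
\[
|S(\sigma)| \le \limsup_{\epsilon \searrow 0} \bigl(|S(\sigma - dh_\epsilon)| + |S(dh_\epsilon)|\bigr) \le 2Ca.
\]
Thus $\hat\sigma \mapsto S(\sigma)$ is a well-defined, bounded functional on a subspace of $C^0(\Gamma)$. By the theorems of Hahn--Banach and Riesz, it is represented by a signed measure $\nu^+ - \nu^-$. The reversal of curves $r \colon \Gamma \to \Gamma$ changes the sign of $\hat\sigma$, so we can take $\nu = \nu^+ + r_\# \nu^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $T$ be a current with $\partial^u T = 0$ weakly. Lemma \ref{lem:curves} applies to each component of $T^\dagger$ and gives measures satisfying \eqref{eq:curves}. For any such measures, the choice $\psi = dw$ shows that
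\[
\partial T^\dagger(w) = \sum_{j=1}^\ndim \int_\Gamma \bigl(w_j(\gamma(1)) - w_j(\gamma(0))\bigr) \, d\nu_j(\gamma)
\]
for smooth $w$, and then for continuous $w$ by uniform approximation. So \eqref{eq:end-points} just says that $\partial T^\dagger(u) = \ell^2$.

If $u$ is $\infty$-harmonic, we take a calibrated current and multiply it by a positive constant so that $\M_F(T) = \ell$. Then $\partial T^\dagger(u) = \ell^2$ by Theorem \ref{thm:main}. Conversely, if $\M_F(T) \le \ell$ and $\partial T^\dagger(u) = \ell^2$, then $T$ is calibrated, and $u$ is $\infty$-harmonic by the same theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:C1}} \label{sct:C1}

Let $u \in C^1(M; N)$ and let $T$ be a current. For $\phi \in C^1(M; \R^\ndim)$ and $\theta_i = \phi \cdot \eta_i$, the product rule gives $\eta_i \cdot d\phi = (d\theta - \omega\theta)_i - \phi^\perp \cdot d\eta_i$. Therefore,
\[
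\partial T^\dagger(\phi) = \partial^u T(\theta) - T(\phi^\perp \cdot d\eta_1, \dotsc, \phi^\perp \cdot d\eta_n).
\]
Test functions of class $C^1$ are allowed in both forms of the equation $\partial^u T = 0$, by density. Hence the equation implies its weak form, and the choice $\phi = \sum_i \theta_i \eta_i$ proves the reverse implication.

Write $B = \vec{T}^\dagger$ again. We have the pointwise inequality
\[
\sum_{i=1}^n du(\vec{T}_i) \cdot \eta_i = \tr(du \, B) \le \ell |B|_q = \ell |\vec{T}|_q,
\]
whose two sides integrate to $\partial T^\dagger(u)$ and $\ell \, \M_F(T)$. So \eqref{eq:C1-pointwise} is equivalent to \eqref{eq:calibrated}, and the first claim follows from Theorem \ref{thm:main}.

Set $\Sigma = (BB^*)^{1/2} = (\sum_i \vec{T}_i \otimes \vec{T}_i)^{1/2}$ and $H = \nabla\xi$. Equation \eqref{eq:C1-stationary} is the identity $k'(0) = 0$, obtained by dominated convergence, once we know that
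\[
\frac{d}{dt}\Bigr|_{t=0} |(I + tH)B|_q = \Sigma^q : H.
\]
For $q = 2$, this is clear from $|B|_2 = 1$. For $q = 1$, note that $(I + tH)B$ and $(I + tH)\Sigma$ have the same non-zero singular values. Thus
\[
|(I + tH)B|_1 = \tr_W \bigl(\Sigma (I + tH)^* (I + tH) \Sigma\bigr)^{1/2},
\]
where $W$ is the image of $\Sigma$. For small $t$, the operator under the root is positive definite on $W$. The expression is therefore smooth near $t = 0$, with derivative $\frac12 \tr((H + H^*)\Sigma) = \Sigma : H$. \qed

\end{document}
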